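# Quantum entanglement within quarkonium beyond the valence sector

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study partonic entanglement in a light-front bound state with arbitrary Fock content and a normalizable center-of-mass wave packet. For any division of the parton species into two groups, we derive the entanglement entropy in the narrow-packet limit, including its constant term, together with the limiting entanglement spectrum. The entropy contains a single infrared logarithm, however many partons the subsystem holds. The infrared volume is fixed exactly by the Shannon entropy of the packet's position distribution, and it has no finite zero-width limit. When gluons and light sea quarks are traced out of a quarkonium state, the entanglement of formation of the heavy pair carries this logarithm with a coefficient equal to the valence probability. The logarithmic negativity carries it with coefficient one, and we obtain its finite part. We also derive the polarization splitting of the entropy for $S$- and $P$-wave spin-1 states in light-front quark models.

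## I. Introduction

The structure of a hadron is usually described by parton distributions. These are probability densities, whereas the hadron is a pure state, and entanglement entropy measures the information lost in passing from one description to the other [1]. Light-front quantization [2] gives direct access to this quantity, because its Fock space factorizes by parton species and its boosts are kinematic.

Zhang and collaborators have developed this approach in three papers. In a scalar theory without sea pairs, they found that the entropy is the Shannon entropy of a transverse momentum dependent distribution (TMD) plus an infrared (IR) term $\log[P_0^+V/(2\pi)^3]$, where $V$ is the volume of a box [3]. For valence quarkonium they added spin and color, found a marked polarization dependence, and fixed $V$ by a numerical extrapolation to vanishing packet width [4]. Their study of the proton includes one dynamical gluon and uses the same prescription for $V$ [5]. Parton entropies and negativities in truncated proton wave functions have also been studied in Refs. [6, 7].

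The nonrelativistic two-body problem has a longer history. A bound state of sharp total momentum is Schmidt-diagonal in momentum space [8]. For Gaussian wave functions the entropy grows logarithmically as the state is delocalized [9]. For localized hydrogenic states, the linear entropy [10] and second-moment entanglement tests [11] have been examined.

Three questions remain. First, the box formula has not been derived as the limit of the entropy of normalizable states in the continuum, so the meaning of $V$ is unsettled. Second, Ref. [5] leaves open whether a subsystem with several partons has additional IR structure. Third, in higher Fock sectors the quark entropy no longer measures the entanglement between quark and antiquark. Reference [4] proposes the entanglement of formation and the logarithmic negativity for this purpose, and lists them with the entanglement spectrum as future work.

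We address these questions for regulated light-front wave functions (LFWFs), without restricting the number of partons. The tools are known: a trace inequality of Lieb and Thirring [12], the entropic uncertainty argument of Frank and Lieb [13], and Winter's method for energy-constrained continuity bounds [14]. Their combination is in the spirit of the Berezin–Lieb approach to Szegő limit theorems [15].

Section II derives the entropy, the spectrum and the mixed-state measures. Section III applies them to the IR parameter and to polarization. Section IV summarizes, and two appendices contain the technical estimates.

## II. Formalism

### A. Density matrix

We work in the light-cone-gauge Fock space and divide the parton species into two groups, $A$ and $B$. The total momentum $p=(p^+,\vec p_\perp)$ of the partons in $A$ separates from their boost-invariant variables:

$$
\mathcal H_A=\mathbb C|0\rangle\oplus\big[L^2(\mathrm d^3p)\otimes\mathcal K_A\big]. \tag{1}
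$$

The space $\mathcal K_A$ carries parton number, helicities, colors and relative momenta. The same decomposition holds for $B$. We absorb the invariant phase-space factors into the wave functions, fix a unit of transverse momentum, and set the central momentum of the hadron to $P_0=(1,\vec 0_\perp)$.

A normalized hadron state has the form

$$
|\Psi_{\rm tot}\rangle=\sqrt{w_0}\,|0\rangle|\chi_B\rangle+\sqrt{w_1}\,|\chi_A\rangle|0\rangle+\sqrt w\,|\Psi\rangle . \tag{2}
$$

Here $w_0$ and $w_1$ are the probabilities that $A$ or $B$ is empty, and we take $w=1-w_0-w_1>0$. All Fock sectors in which both groups are occupied combine into one normalized LFWF $\varphi(x,\vec k_\perp)\in\mathcal K_A\otimes\mathcal K_B$, where $x$ and $\vec k_\perp$ refer to group $A$ as a whole. With a center-of-mass (c.m.) packet $g$, boost invariance gives

$$
\begin{gathered}
\Psi(p,p')=g(q)\,(U_q\varphi)(p),\qquad q=p+p'-P_0,\\
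(U_q\varphi)(p)=s^{-1/2}\,\varphi\Big(\frac{p^+}{s},\ \vec p_\perp-\frac{p^+}{s}\vec q_\perp\Big),\qquad s=1+q^+ .
\end{gathered} \tag{3}
$$

We extend $\varphi$ by zero outside $0<x<1$. Then $U_q$ is unitary, and the position operator $X=i\nabla_p$ acts on the whole of $L^2(\mathbb R^3)$. The intrinsic density matrix of $A$ is

$$
R(p)=\operatorname{Tr}_{\mathcal K_B}|\varphi(p)\rangle\langle\varphi(p)|,\qquad \int\operatorname{Tr}R=1 . \tag{4}
$$

We treat two settings together. For $d=3$ the packet extends in all three directions. For $d=2$, which is the setting of the numerical matching in Ref. [4], $P^+$ is sharp in a longitudinal box. Then $x$ is a discrete label included in $\mathcal K_A$ and $\mathcal K_B$, the vectors $p$ and $q$ are transverse, and $s=1$.

The packet is $g_\varepsilon(q)=\varepsilon^{-d/2}g_1(q/\varepsilon)$, where $g_1$ is any normalized Schwartz function. For $d=3$ we cut it off smoothly at $|q^+|=1/2$ and renormalize it. This changes the packet and its derivatives by less than any power of $\varepsilon$. With a hat denoting the unitary Fourier transform, the position distribution of the packet is

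$$
u(y)=|\hat g_\varepsilon(y)|^2=\varepsilon^du_1(\varepsilon y). \tag{5}
$$

We write $H(f)=-\int\operatorname{Tr}f\log f$ for scalar or matrix densities, and $h_2$ for the binary entropy. The IR logarithm of the packet is defined as

$$
\ell=H(u)-d\log2\pi=d\log\frac1\varepsilon+H(u_1)-d\log 2\pi . \tag{6}
$$

We make two assumptions.

(i) The function $\varphi$ is bounded, and $\nabla\varphi$ and $|\vec k_\perp|\varphi$ are square integrable.

(ii) The state $\int R$ on $\mathcal K_A$ has finite von Neumann entropy.

Apart from boundedness, (i) says that the relative momentum and the separation of the two groups have finite variance. Condition (ii) is automatic when $A$ is a single parton. In a gauge theory both conditions refer to LFWFs with smooth ultraviolet and rapidity regulators.

Condition (ii) provides an operator $N\ge0$, on the support of $\int R$, such that [16]

$$
\int\operatorname{Tr}NR<\infty,\qquad \operatorname{Tr}e^{-\beta N}<\infty\quad\text{for all }\beta>0 . \tag{7}
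$$

Indeed, if $\int R$ has eigenvalues $\mu_i$, take $N$ with eigenvalues $-c_i\log\mu_i$, where $c_i\to\infty$ slowly enough that the first sum converges. If $\mathcal K_A$ is finite dimensional, take $N=0$. The Gibbs inequality with the normalized density $b_0\propto e^{-p^2-N}$, together with the boundedness of $R$, shows that $H(R)$ is finite.

### B. Entanglement entropy and spectrum

Under (i) and (ii), the entanglement entropy between $A$ and $B$ as $\varepsilon\to0$ is

$$
\boxed{\,S_A=-w_0\log w_0-w_1\log w_1-w\log w+w\big[\ell+H(R)\big]+o(1).\,} \tag{8}
$$

The remainder is $O(\varepsilon\log\frac1\varepsilon)$ if $\operatorname{Tr}e^{-\beta N}$ grows at most as a power of $1/\beta$, and in particular if $A$ is a single parton. The partons inside $A$ enter only through the packet-independent number $H(R)$. A many-parton subsystem, such as the two $u$ quarks of Ref. [5], therefore has no further IR term.

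To derive Eq. (8), we compare $\Psi$ with the auxiliary unit vector

$$
\Psi_0(p,p')=g_\varepsilon(p+p'-P_0)\,\varphi(p). \tag{9}
$$

The operator $U_q$ is a transverse shear followed by a longitudinal dilation, so

$$
\|U_q\varphi-\varphi\|\le|\vec q_\perp|\,\|x\nabla_k\varphi\|+|\log s|\,\|(x\partial_x+\tfrac12)\varphi\| ,
$$

where the last term is absent for $d=2$. Integrating the square against $|g|^2$ gives

$$
\eta\equiv\|\Psi-\Psi_0\|=O(\varepsilon). \tag{10}
$$

The reduced density matrix $\rho_0$ of $\Psi_0$ obeys, for every $\varepsilon$,

$$
H(u)+H(R)-d\log2\pi\ \le\ S(\rho_0)\ \le\ H(u*n)+H(R)-d\log2\pi , \tag{11}
$$

where $n(r)=\|\hat\varphi(r)\|^2$ is the distribution of the separation of the two groups.

For the lower bound, regard $\varphi(p)$ as a Hilbert–Schmidt map from $\mathcal K_B^*$ to $\mathcal K_A$, so that $R=\varphi\varphi^\dagger$. After the relabeling $p'\to P_0-p'$, Eq. (9) is the kernel of

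$$
T=(2\pi)^{d/2}\varphi(p)\,\hat g_\varepsilon(X),\qquad \rho_0=TT^\dagger . \tag{12}
$$

Hence $\rho_0$ has the same nonzero eigenvalues as $(2\pi)^du^{1/2}(X)\,\varphi^\dagger\varphi(p)\,u^{1/2}(X)$. For bounded positive operators and $\alpha\ge1$, the Lieb–Thirring inequality [12] states that $\operatorname{Tr}(DCD)^\alpha\le\operatorname{Tr}D^\alpha C^\alpha D^\alpha$. It gives

$$
\operatorname{Tr}\rho_0^\alpha\le(2\pi)^{d(\alpha-1)}\int u^\alpha\int\operatorname{Tr}R^\alpha . \tag{13}
$$

Since $S(\rho_0)\ge-(\alpha-1)^{-1}\log\operatorname{Tr}\rho_0^\alpha$, the limit $\alpha\downarrow1$ yields the lower bound.

For the upper bound we follow Ref. [13], with a matrix-valued momentum density. The diagonal block of $\rho_0$ at momentum $p$ is $R(p)$. In position space $\Psi_0$ equals $\hat g_\varepsilon(y')\hat\varphi(y-y')$ up to a phase, so the position distribution of $A$ is $u*n$.

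Let $a(y)$ and $b(p)$ be bounded, strictly positive, normalized densities. The Gibbs variational principle and the Golden–Thompson inequality [17], applied to the form sum $-\log a(X)-\log b(p)$, give

$$
S(\rho_0)\le-\int(u*n)\log a-\int\operatorname{Tr}R\log b+\log\operatorname{Tr}\big[a^{1/2}(X)\,b(p)\,a^{1/2}(X)\big].
$$

The last trace equals $(2\pi)^{-d}$. Choose $a=(1-t)\,u*n+ta_0$, with $a_0$ Gaussian, and $b=(1-t)R+tb_0$. By operator monotonicity of the logarithm, the first two terms are at most $H(u*n)+H(R)-2\log(1-t)$. Letting $t\to0$ completes the proof of Eq. (11).

Appendix A shows that the two sides of Eq. (11) differ by $O(\varepsilon\log\frac1\varepsilon)$. It also shows that replacing $\Psi_0$ by $\Psi$ changes the entropy by no more than the stated remainder, and that the empty sectors add the first three terms of Eq. (8). This establishes Eq. (8).

The same comparison determines the entanglement spectrum. Let $\lambda_i$ be the Schmidt probabilities of $\Psi$, and let $r_a(p)$ be the eigenvalues of $R(p)$. Appendix B shows that, for every bounded continuous function $F$,

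$$
\sum_i\lambda_iF\Big(\frac{\lambda_i}{\varepsilon^d}\Big)\longrightarrow\sum_a\int\mathrm d^dy\,\mathrm d^dp\;u_1(y)\,r_a(p)\,F\big((2\pi)^du_1(y)\,r_a(p)\big). \tag{14}
$$

The spectrum is thus the product of the intrinsic spectrum and the position distribution of the packet. A box corresponds to constant $u_1$.

### C. Spin-0 and spin-1

Suppose that every Fock sector contains one heavy quark $Q$ and one heavy antiquark $\bar Q$, with any number of gluons and light quarks. Take $A=Q$, so that $w=1$. The hadron is a color singlet, and Schur's lemma gives $R=\rho^\Lambda\otimes\mathbb 1/N_c$.

The $2\times2$ matrix $\rho^\Lambda(x,\vec k_\perp)$ is the expectation value of $b^\dagger_{s'}b_s$ in the hadron of polarization $\Lambda$, summed over colors and over all spectators. It is therefore the leading-twist correlator $\Phi_\Lambda$ without a gauge link, and its eigenvalues are those written in Ref. [4]:

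$$
\lambda^\Lambda_\pm=\frac12\Big[\Phi_\Lambda^{[\gamma^+]}\pm\sqrt{\big(\Phi_\Lambda^{[\gamma^+\gamma_5]}\big)^2+\textstyle\sum_{j=1,2}\big(\Phi_\Lambda^{[i\sigma^{j+}\gamma_5]}\big)^2}\,\Big].
$$

For $d=3$, Eq. (8) becomes

$$
S_Q(\Lambda)=\ell+\log N_c-\sum_\pm\int\mathrm dx\,\mathrm d^2k_\perp\,\lambda_\pm^\Lambda\log\lambda_\pm^\Lambda+O\big(\varepsilon\log\tfrac1\varepsilon\big). \tag{15}
$$

For spin 0 with vanishing Boer–Mulders function, $\lambda_\pm=f_1/2$, and the entropy is $\ell+\log2N_c+H(f_1)$. For spin 1, the tensor-polarized TMDs enter through $\lambda_\pm^\Lambda$ as in Ref. [4].

The box formulas of Ref. [4] thus hold for normalizable states and for any number of gluons and light sea quarks, provided that $P_0^+V=e^{H(u)}$. If heavy sea pairs are present, Eq. (8) still holds, but $R$ is no longer a one-body correlator, in line with Ref. [3].

### D. Quark–antiquark entanglement in higher Fock sectors

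We keep the setting of Sec. II C with $d=3$, and denote all gluons and light quarks by $G$. Let $0<Z<1$ be the valence probability. Tracing out $G$ leaves the mixed state

$$
\rho_{Q\bar Q}=Z|\Psi_v\rangle\langle\Psi_v|+(1-Z)\rho' . \tag{16}
$$

Let $\varphi_v$ be the normalized valence LFWF. Let $\varphi_3$ be the normalized remainder, viewed as a $\mathcal K_G$-valued function of the momentum of $Q$ and the total momentum of $G$. Both are extended by zero. We assume (i) and (ii) for $A=Q$ and for $A=G$, and in addition:

(iii) The derivatives of $\varphi_v$ and $\varphi_3$ up to fourth order are square integrable after multiplication by any polynomial of degree at most four in the transverse momenta.

The entanglement of formation $E_F$ is the infimum of the average entanglement entropy over pure-state decompositions [18]. The logarithmic negativity is $E_N=\log\|\rho^\Gamma\|_1$, where $\Gamma$ is the partial transpose [19]. We show that

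$$
\boxed{\,Z\ell+c_-+o(1)\ \le\ E_F(\rho_{Q\bar Q})\ \le\ Z\ell+c_++o(1),\,} \tag{17}
$$

$$
\boxed{\,E_N(\rho_{Q\bar Q})=\log\Big[\frac{Z}{(2\pi)^3}\Big(\int\sqrt u\Big)^2\Big(\int\operatorname{Tr}\sqrt{R_v}\Big)^2\Big]+o(1).\,} \tag{18}
$$

The constants are independent of the packet:

$$
\begin{aligned}
c_-&=H(R_Q)-(1-Z)H(R_G)-h_2(Z),\\
c_+&=ZH(R_v)+(1-Z)\Big[\log2N_c+\sum_{j=1}^3\gamma(\nu_j)\Big].
\end{aligned}
$$

Here $R_Q$, $R_G$ and $R_v$ are the normalized matrices (4) for $A=Q$, for $A=G$, and for the quark in $\varphi_v$. The number $\nu_j$ is the product of the standard deviations of $(X_Q-X_G)_j$ and $p_{Q,j}$ in $\varphi_3$. The function

$$
\gamma(\nu)=(\nu+\tfrac12)\log(\nu+\tfrac12)-(\nu-\tfrac12)\log(\nu-\tfrac12)
$$

is the largest entropy of one mode with uncertainty product $\nu$, attained by a thermal oscillator state.

For the lower bound in Eq. (17), take any pure-state decomposition. Monotonicity of relative entropy under the partial trace shows that $S_Q$ minus the average entanglement is at most $S_{Q\bar Q}$. Hence $E_F\ge S_Q-S_{Q\bar Q}$. The total state is pure, so $S_{Q\bar Q}=S_G$. Equation (8) gives

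$$
S_Q=\ell+H(R_Q)+o(1),\qquad S_G=h_2(Z)+(1-Z)\big[\ell+H(R_G)\big]+o(1),
$$

and the difference is the lower bound.

For the upper bound, measure the position $y$ of the group $G$, together with an orthonormal basis of $\mathcal K_G$. This decomposes $\rho'$ into pure $Q\bar Q$ states. In each of them translate the quark by $-y$, which does not change the entanglement. Let $\bar\varrho$ be the average of the translated quark states. Its moments in $(X,p)$ are the moments of $(X_Q-X_G,\,p_Q)$ in the non-valence state.

The operator $X_Q-X_G=i(\nabla_{p_Q}-\nabla_{p_G})$ differentiates at fixed total momentum, so it does not act on the packet. On $\varphi_3$ it produces derivatives whose coefficients are polynomials in $\vec q_\perp$ and $1/s$. By (iii), the variances converge to their intrinsic values, and

$$
\operatorname{Tr}\bar\varrho M=O(1),\qquad M=(X^2+p^2)^4 . \tag{19}
$$

By concavity, the average entanglement in this decomposition of $\rho'$ is at most $S(\bar\varrho)$. Subadditivity over the three modes and the spin–color space gives $S(\bar\varrho)\le\log2N_c+\sum_j\gamma(\nu_j)+o(1)$. Adding the valence contribution $Z[\ell+H(R_v)]+o(1)$ completes the proof of Eq. (17).

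For Eq. (18), recall that a pure state with reduced state $\varrho$ has a partial transpose of trace norm $(\operatorname{Tr}\sqrt\varrho)^2$ [19]. The Cauchy–Schwarz inequality bounds this by $\operatorname{Tr}M^{-1}\operatorname{Tr}\varrho M$, and $\operatorname{Tr}M^{-1}$ is finite in three dimensions. Averaging over the same decomposition and using Eq. (19) gives $\|\rho'^\Gamma\|_1=O(1)$. The triangle inequality then yields

$$
\|\rho_{Q\bar Q}^\Gamma\|_1=Z\Big(\sum_i\sqrt{\lambda_i}\Big)^2+O(1),
$$

where $\lambda_i$ are the Schmidt probabilities of $\Psi_v$. Appendix B shows that

$$
\sum_i\sqrt{\lambda_i}=[1+o(1)]\,(2\pi)^{-3/2}\int\sqrt u\int\operatorname{Tr}\sqrt{R_v}. \tag{20}
$$

This grows as $\varepsilon^{-3/2}$, and Eq. (18) follows.

Physically, a gluon records where the hadron is. Once its position is known, the heavy pair is localized and retains only a bounded amount of entanglement. The quark entropy therefore exceeds $E_F$ by $(1-Z)\ell+O(1)$, which diverges for any nonzero gluon admixture, and

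$$
\lim_{\varepsilon\to0}\frac{E_F(\rho_{Q\bar Q})}{S_Q}=Z . \tag{21}
$$

The same limit holds for every measure lying between $S_Q-S_{Q\bar Q}$ and $E_F$. The negativity behaves differently: it is dominated by the valence component however small $Z$ is.

## III. Analytic results

### A. Determination of the IR parameter

Equation (6) identifies the IR volume without a fit. For a Gaussian packet of momentum variance $\sigma^2$ in a given direction, $u$ has variance $1/(4\sigma^2)$, and the effective box length is $\sqrt{\pi e/2}/\sigma$. For the transverse packet $\exp(-\vec P_\perp^2/4\sigma^2)$ used in Ref. [4], this means

$$
L_\perp^2=\frac{\pi e}{2\sigma^2},\qquad S_Q(\sigma)=\log\frac{e}{8\pi\sigma^2}+H(R)+O\big(\sigma\log\tfrac1\sigma\big), \tag{22}
$$

where $H(R)$ includes the sum over the discrete values of $x$.

The LFWFs of Ref. [4] are finite sums of oscillator functions at each $x$, so they satisfy (i) and (ii). Their entropy therefore diverges as $-2\log\sigma$. The fit $ae^{-b\sigma}+c\sigma+d$ used there cannot describe the limit $\sigma\to0$. Truncating the c.m. basis keeps the entropy finite, but the state then ceases to be the Gaussian packet at small $\sigma$.

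The value $L_\perp=2\pi\sqrt{3N_{\max}}/\kappa$ adopted in Refs. [4, 5], with $\kappa$ the basis scale, should thus be read as a choice of packet. By Eq. (22) it corresponds to

$$
\sigma=\kappa\sqrt{\frac{e}{24\pi N_{\max}}},
$$

or about $0.067\kappa$ for $N_{\max}=8$. Entropy differences between states with the same packet and the same $w$ do not depend on this choice.

An exactly solvable case checks the constant. Take the lowest oscillator mode, $\varphi\propto\exp[-k_\perp^2/2\kappa^2x(1-x)]$, with probabilities $\pi_x$ for $x$ and a fixed spin–color state of entropy $S_{\rm sc}$. At each $x$ the state is a real Gaussian. With $a^2=\kappa^2x(1-x)/2$, each transverse direction has

$$
\Delta p_Q^2=a^2+x^2\sigma^2,\qquad \Delta X_Q^2=\frac1{4\sigma^2}+\frac{(1-x)^2}{4a^2}.
$$

Consequently, for all $\sigma$,

$$
\begin{gathered}
S_Q(\sigma)=S_{\rm sc}+\sum_x\pi_x\big[2\gamma(\nu_x)-\log\pi_x\big],\\
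\nu_x^2=\frac14+\frac{x(1-x)}4\Big(\frac{\kappa}{\sqrt2\sigma}-\frac{\sqrt2\sigma}{\kappa}\Big)^2 .
\end{gathered} \tag{23}
$$

As $\sigma\to0$, we have $2\gamma(\nu_x)=\log[e/(8\pi\sigma^2)]+\log(2\pi ea^2)+O(\sigma^2)$, which reproduces Eq. (22). The entropy (23) first falls and then rises, with its minimum at $\sigma=\kappa/\sqrt2$. This is the non-monotonic shape observed in Ref. [4].

### B. Polarization dependence

The packet cancels in entropy differences, and these can be evaluated analytically in light-front quark models [20]. Consider a Schwartz-class rest-frame wave function $f(|\mathbf K|)\,\mathsf M_\Lambda(\hat{\mathbf K})$ of definite orbital angular momentum and spin. The $2\times2$ spin matrix $\mathsf M_\Lambda$ is normalized on the unit sphere. Set

$$
E=\sqrt{m^2+\mathbf K^2},\qquad v=|\mathbf K|/E,\qquad c=K_z/|\mathbf K|,\qquad x=(1+vc)/2 .
$$

The LFWF is obtained by a Melosh rotation of each spin and multiplication by the square root of $\partial K_z/\partial x=2E/(1-v^2c^2)$. The rotations do not change the eigenvalues of $R$. If $\mu_\pm$ are the eigenvalues of $\mathsf M_\Lambda\mathsf M_\Lambda^\dagger$, Eq. (15) gives, in the narrow-packet limit,

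$$
S_Q(\Lambda)=C+s_\Lambda+\big\langle\log(1-v^2c^2)\big\rangle_\Lambda,\qquad s_\Lambda=-\sum_\pm\int\mathrm d\Omega\,\mu_\pm\log\mu_\pm , \tag{24}
$$

where $C$ is independent of $\Lambda$.

The eigenvalues follow from the Clebsch–Gordan coefficients and are listed in Table I. Only the ${}^3P_1$ state with $m_J=\pm1$ requires a diagonalization. Up to phases, its matrix has entries $\sqrt{3/8\pi}\,\big(c,\ \tfrac12\sqrt{1-c^2};\ \tfrac12\sqrt{1-c^2},\ 0\big)$.

**Table I.** Angular eigenvalues and entropies for spin-1 states.

| State | $m_J$ | $\mu_\pm$ | $s_\Lambda$ | $\langle c^2\rangle$ |
|---|---|---|---|---|
| ${}^3S_1$ | $0$ | $1/8\pi$ | $\log8\pi$ | $1/3$ |
| ${}^3S_1$ | $\pm1$ | $1/4\pi,\ 0$ | $\log4\pi$ | $1/3$ |
| ${}^3P_1$ | $0$ | $3(1-c^2)/16\pi$ | $\log(4\pi/3)+5/3$ | $1/5$ |
| ${}^3P_1$ | $\pm1$ | $3(1\pm c)^2/32\pi$ | $\log(8\pi/3)+2/3$ | $2/5$ |
| ${}^1P_1$ | $0$ | $3c^2/8\pi$ | $\log(8\pi/3)+2/3$ | $3/5$ |
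| ${}^1P_1$ | $\pm1$ | $3(1-c^2)/16\pi$ | $\log(4\pi/3)+5/3$ | $1/5$ |

For $\Delta S=S_Q(m_J=0)-S_Q(m_J=\pm1)$ we obtain

$$
\begin{aligned}
\Delta S({}^3S_1)&=\log2,\\
\Delta S({}^3P_1)&=(1-\log2)+\tfrac15\langle v^2\rangle+O(\langle v^4\rangle),\\
\Delta S({}^1P_1)&=-(1-\log2)-\tfrac25\langle v^2\rangle+O(\langle v^4\rangle).
\end{aligned} \tag{25}
$$

The signs hold to all orders in $v$. The function $\log(1-v^2c^2)$ decreases with $c^2$. The ratio of the $m_J=0$ to the $m_J=\pm1$ angular density decreases with $c^2$ for ${}^3P_1$ and increases for ${}^1P_1$. Hence $\Delta S({}^3P_1)\ge1-\log2$ and $\Delta S({}^1P_1)\le-(1-\log2)$ for every radial wave function.

These are the signs found numerically in Ref. [4] for the $1^{--}$, $1^{++}$ and $1^{+-}$ states, although the LFWFs used there are not exactly of this form.

A rotation of the polarization state leaves $s_\Lambda$ unchanged, so all orientation dependence comes from the last term of Eq. (24). It vanishes for $S$ waves and is $O(\langle v^2\rangle)$ otherwise. This agrees with the weaker angular dependence reported for bottomonium than for charmonium.

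## IV. Summary and outlook

We derived the entanglement entropy and spectrum of a light-front bound state for arbitrary Fock content and any Schwartz-class c.m. packet. The entropy separates into a packet term and an intrinsic term. This fixes the IR parameter exactly, excludes additional IR terms for many-parton subsystems, and justifies the TMD formulas for quarkonium with any number of gluons and light sea quarks.

Higher Fock sectors change the entanglement of the heavy pair at leading order. The ratio of its entanglement of formation to the quark entropy tends to the valence probability, while its negativity is set by the valence wave function alone.

The finite part of $E_F$ is bounded here but not determined. All results refer to the light-cone-gauge Fock space at fixed regulators. Removing the regulators and constructing gauge-invariant subsystems remain open problems. Since the packet has been separated off, their effect on the entropy can be studied through the intrinsic matrix $R$.

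## Appendix A: Estimates for the entropy

**1. The gap in Eq. (11).** Rescaling $y$ turns $u$ into $u_1$, and turns $u*n$ into a density $\tilde u$ with bounded second moment. Their distance is

$$
\delta=\tfrac12\|\tilde u-u_1\|_1\le\tfrac\varepsilon2\|\nabla u_1\|_1\int|r|\,n=O(\varepsilon).
$$

Write $\tilde u=(1-\delta)c+\delta a$ and $u_1=(1-\delta)c+\delta b$, with normalized densities $a,b,c$ and $(1-\delta)c=\min(\tilde u,u_1)$. The entropy of a mixture lies between the average entropy and that average plus $h_2(\delta)$. Thus

$$
H(\tilde u)-H(u_1)\le\delta\,[H(a)-H(b)]+h_2(\delta).
$$

Since $\delta a\le\tilde u$, the second moment of $a$ is $O(1/\delta)$, and the Gaussian bound gives $H(a)\le O(\log\frac1\delta)$. Since $\delta b\le u_1$, we have $-H(b)\le\log(\sup u_1/\delta)$. The gap is therefore $O(\varepsilon\log\frac1\varepsilon)$.

**2. Passing from $\Psi_0$ to $\Psi$.** Let $W=\varepsilon^2X^2+p^2+N$ act on $A$. Its expectation value in both states is at most a constant $\mathcal E$ independent of $\varepsilon$.

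For $\Psi_0$ this follows from the marginals $R$ and $u*n$. For $\Psi$, the state on $\mathcal K_A$ is again $\int R$, and $p=(sx,\vec k_\perp+x\vec q_\perp)$ has bounded second moment. A derivative at fixed $p'$ either acts on $g$, costing $O(1/\varepsilon)$, or gives

$$
\begin{aligned}
\nabla_{p_\perp}U_q\varphi&=s^{-1/2}(1-x)\nabla_k\varphi,\\
\partial_{p^+}U_q\varphi&=s^{-3/2}\big[(1-x)(\partial_x-\vec q_\perp\!\cdot\nabla_k)-\tfrac12\big]\varphi .
\end{aligned} \tag{A1}
$$

These terms are $O(1)$ in norm by (i).

We now use a simple form of the argument of Ref. [14]. Let $\lambda$ and $\lambda'$ be the decreasingly ordered spectra of the two reduced states, with discrete entropies $S(\lambda)$ and $S(\lambda')$. By Mirsky's inequality [21], $\delta=\frac12\sum_i|\lambda_i-\lambda_i'|\le\eta$. Splitting off the common part as in step 1 gives

$$
S(\lambda)-S(\lambda')\le\delta\,S(a)+h_2(\delta),
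$$

where $a$ is a probability vector with $\delta a_i\le\lambda_i$.

Let $E_i$ be the increasingly ordered eigenvalues of $W$. Ky Fan's principle gives $\sum_i\lambda_iE_i\le\mathcal E$, and the Gibbs inequality gives $S(a)\le\beta\sum_ia_iE_i+\log\operatorname{Tr}e^{-\beta W}$. The two states can be interchanged, so for small $\varepsilon$,

$$
|S(\lambda)-S(\lambda')|\le\beta\mathcal E+\eta\log\frac{\operatorname{Tr}e^{-\beta N}}{(2\sinh\beta\varepsilon)^d}+h_2(\eta). \tag{A2}
$$

Taking $\varepsilon\to0$ and then $\beta\to0$ shows that the difference vanishes. If $\operatorname{Tr}e^{-\beta N}$ is bounded by a power of $1/\beta$, the choice $\beta=\varepsilon$ gives $O(\varepsilon\log\frac1\varepsilon)$.

**3. Empty sectors.** By Eqs. (10) and (12), the largest Schmidt probability of $\Psi$ satisfies

$$
\sqrt{\lambda_1}\le\|T\|+\eta=O(\varepsilon^{d/2})+O(\varepsilon)=O(\varepsilon).
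$$

Let $Y$ be the outcome of measuring whether $A$ is empty in the state (2). Each outcome leaves a pure state, so

$$
S_A=h_2(w_0)+(1-w_0)S'-S(Y|B),
$$

where $S'$ is the entanglement entropy conditional on $A$ being occupied.

An observer holding $B$ can guess $Y$ by projecting onto $\chi_B$, with error probability at most $\lambda_1$. Data processing and Fano's inequality give $0\le S(Y|B)\le h_2(\lambda_1)$. Repeating the argument for $S'$, with $A$ and $B$ interchanged, yields

$$
S_A=-w_0\log w_0-w_1\log w_1-w\log w+wS(\Psi)+O\big(\varepsilon^2\log\tfrac1\varepsilon\big),
$$

where $S(\Psi)$ is the entanglement entropy of $\Psi$.

## Appendix B: Entanglement spectrum

Write $T=(2\pi\varepsilon)^{d/2}\varphi(p)f$, with $f=\hat g_1(\varepsilon X)$. Both $\varphi(p)$ and $f$ are bounded uniformly in $\varepsilon$. Their integral kernels give the Hilbert–Schmidt norms

$$
\begin{gathered}
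\|\varphi f\|_2^2=(2\pi\varepsilon)^{-d},\\
\|[\varphi,f]\|_2^2=(2\pi\varepsilon)^{-d}\int\mathrm d^dz\,|g_1(z)|^2\,\|\varphi(\cdot+\varepsilon z)-\varphi\|^2=O(\varepsilon^{2-d}).
\end{gathered}
$$

The same estimates hold with either factor replaced by its adjoint.

In $(f^\dagger\varphi^\dagger\varphi f)^m$, move every $f^\dagger$ to the left and every $f$ to the right. Each error term contains one commutator. It also contains a separate adjacent pair of a $\varphi$-type and an $f$-type factor, because the outermost $f^\dagger$ and $f$ never move. Its trace norm is therefore $O(\varepsilon^{1-d})$. Hence, for every integer $m\ge1$,

$$
\varepsilon^{-d(m-1)}\operatorname{Tr}\rho_0^m=(2\pi)^{d(m-1)}\int u_1^m\int\operatorname{Tr}R^m+O(\varepsilon).
$$

The spectrum of $\rho_0/\varepsilon^d$ is uniformly bounded, so the Weierstrass theorem gives Eq. (14) for $\Psi_0$.

To pass to $\Psi$, use Mirsky's inequality in the form $\sum_i(\sqrt{\lambda_i}-\sqrt{\lambda_i'})^2\le\eta^2$. If $F$ is Lipschitz with compact support, then $|z^2F(z^2)-z'^2F(z'^2)|\le C|z-z'|(z+z')$ for $z,z'\ge0$. By Cauchy–Schwarz, the left side of Eq. (14) changes by at most $2C\eta$. The limit is a probability measure, so convergence extends to all bounded continuous $F$.

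Equation (20) is Eq. (14) for $\Psi_v$, with $d=3$ and $F(t)=t^{-1/2}$. This function is unbounded at zero, so we must show that small eigenvalues contribute uniformly little.

Let $W_0=\varepsilon^2X^2+p^2$. Its ordered eigenvalues, including the spin–color multiplicity, satisfy $E_i\ge c\,\varepsilon\,i^{1/3}$. Iterating Eq. (A1) and using (iii) gives $\|W_0^2\Psi_v\|=O(1)$, and therefore $\sum_i\lambda_iE_i^4=O(1)$. For $J\ge1$, Cauchy–Schwarz gives

$$
\sum_{i>J\varepsilon^{-3}}\sqrt{\lambda_i}\le C\Big(\sum_{i>J\varepsilon^{-3}}E_i^{-4}\Big)^{1/2}\le C'\varepsilon^{-3/2}J^{-1/6}.
$$

It follows that, for every $\tau>0$,

$$
\varepsilon^{3/2}\sum_{\lambda_i<\tau\varepsilon^3}\sqrt{\lambda_i}\le J\sqrt\tau+C'J^{-1/6}.
$$

The right side can be made arbitrarily small, uniformly in $\varepsilon$, by choosing first $J$ large and then $\tau$ small. Applying Eq. (14) to $F(t)=\max(t,\tau)^{-1/2}$ and letting $\tau\to0$ proves Eq. (20).
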